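# Exact Bounds on Chiral Operators in 4D Superconformal Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive analytic bounds on the $\Phi\times\Phi^\dagger$ OPE of a chiral primary of dimension $d$ in a unitary 4D $\mathcal N=1$ superconformal theory. For $1\le d<2$ we bound $\dim\Phi^\dagger\Phi$ in closed form in terms of the OPE coefficient of $\Phi^2$. When this coefficient is at least its free value, the bound is $\dim\Phi^\dagger\Phi\le2d$, which is optimal. For $1\le d\le6/5$ we bound all scalar OPE coefficients with no assumption on the spectrum, and obtain the exact optimum at dimension $2d$. Finally, we prove that $\dim\Phi^\dagger\Phi\le2d+(6+o(1))(d-1)^2$ as $d\to1$. This establishes the tangency to the line $2d$ that has been observed numerically.

## 1 Introduction

Strongly coupled hidden sectors can solve the $\mu/B\mu$ problem if $\Phi^\dagger\Phi$ has dimension greater than twice that of a chiral superfield $\Phi$ [1]. The dimension $d$ of $\Phi$ is fixed by its $R$-charge. The dimension $\Delta_0$ of $\Phi^\dagger\Phi$, the lightest nontrivial scalar superprimary in $\Phi\times\Phi^\dagger$, is unprotected and usually incalculable.

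Building on [2], Poland and Simmons-Duffin [3] bounded $\Delta_0$ numerically for $d\lesssim1.16$, along with the OPE coefficients of scalars in $\Phi\times\Phi^\dagger$. The dimension bound was strengthened in [4–7] using the full set of crossing relations. These bounds lie above the generalized free line $\Delta_0=2d$. Near $d=1+\epsilon$ the bound of [5] is approximately fit by $2d+2.683\,\epsilon^2$, and [5] asked for an analytic explanation of the tangency. Green and Shih [8] found $\Delta_0\le2d+O(\epsilon^2)$ in conformal perturbation theory, assuming that $\epsilon$ comes from a superpotential coupling, but did not bound the coefficient. Effective theories in AdS allow either sign of $\Delta_0-2d$ [9].

Here we prove three bounds using only unitarity, superconformal symmetry and crossing.

First, let $\lambda^2$ be the squared OPE coefficient of $\Phi^2$ in $\Phi\times\Phi$, which equals $2$ for a generalized free field. For $1\le d\le2$ and $0\le x\le4-2d$,
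$$\Delta_0\ge2d+x\quad\Longrightarrow\quad\lambda^2\le2-\frac{\eta(x)}{d+\eta(x)},\qquad \eta(x)=\frac{2x[1+(d+1)x]}{2+(4d+2)x+x^2}.\tag{1.1}$$
In particular, for $d<2$, **$\lambda^2\ge2$ implies $\Delta_0\le2d$**. Generalized free fields saturate this bound.

Second, for $1\le d\le6/5$ the scalar superprimaries $\mathcal O\neq1$ in $\Phi\times\Phi^\dagger$ obey
$$\sum_{\mathcal O}|\lambda_{\mathcal O}|^2\,u(\Delta_{\mathcal O})\le1,\qquad u\ge0,\qquad u(2d)=1,\tag{1.2}$$
with $u$ given in Eq. (4.3). Hence **$|\lambda_{\mathcal O}|\le1$ at $\Delta_{\mathcal O}=2d$**, with no assumption on the spectrum. This too is saturated by generalized free fields.

Last, uniformly over all theories,
$$\Delta_0\le2d+(6+o(1))\,\epsilon^2\qquad(\epsilon\to0).\tag{1.3}$$
The slope $2$ is optimal. The constant $6$ is larger than the fitted one, so Eq. (1.3) proves the tangency without improving on the fit.

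We use the analytic functionals introduced by Mazáč and Paulos [10] and extended to charged fields by Ghosh, Kaviraj and Paulos [11]. The contour construction and the use of ${}_3F_2$ kernels are theirs. What we add is a choice of functionals suited to chiral operators, proofs of their positivity for continuous $d$, and the bounds above, which we believe are new.

## 2 Preliminaries

### 2.1 Blocks and Spectra

Let $\phi$ be the lowest component of $\Phi$, and set $\nu=2d$. We normalize conformal blocks [12] as
$$g_{\Delta,l}=\frac{z\bar z}{z-\bar z}\big[k_{\bar h}(z)k_h(\bar z)-k_h(z)k_{\bar h}(\bar z)\big],\qquad k_h(z)=z^h\,{}_2F_1(h,h;2h;z),$$
where $h=(\Delta-l-2)/2$ and $\bar h=h+l+1$. Squared OPE coefficients of conformal primaries are denoted $a\ge0$ in $\phi\times\phi^*$ and $b\ge0$ in $\phi\times\phi$. We need three known facts.

1. Nontrivial superprimaries in $\Phi\times\Phi^\dagger$ have $\Delta\ge l+2$. Their superconformal blocks $\mathcal G^\pm$, for the two orderings of the correlator, are obtained by replacing $k_h$ with $K_h^\pm=k_h\pm\frac{h}{4h+2}k_{h+1}$ [3,6]. It follows that odd-spin conformal primaries have $\Delta\ge3$, and that nontrivial even-spin conformal primaries with $\Delta<4$ are scalar superprimaries.

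2. The OPE $\phi\times\phi$ contains only even spins. Its operators are either protected, with $\Delta=\nu+l$, or long, with $\Delta\ge|2d-3|+3+l$ [3,4]. In both cases $\Delta\ge\nu$.

3. Put $\rho=z/(1+\sqrt{1-z})^2$. At $z=\bar z$, a block equals $(l+1)(4\rho)^\Delta$ times a series $1+O(\rho^2)$ in $\rho^2$ with nonnegative coefficients. The OPE converges for $|\rho|<1$ [13].

### 2.2 Crossing Relations

At $z=\bar z$ define
$$G=z^{-\nu}\sum a\,g,\qquad\tilde G=z^{-\nu}\sum(-1)^la\,g,\qquad H=z^{-\nu}\sum b\,g .$$
A multiplet of spin $l$ enters $G$ through $\mathcal G^+$ and $\tilde G$ through $(-1)^l\mathcal G^-$. Writing $f^\times(z)=f(1-z)$, the crossing relations [3] are
$$G=G^\times,\qquad\tilde G=H^\times.\tag{2.1}$$

We always use $y$ for a point of $(0,1)$. Eq. (2.1) gives $H(y)\le G(y)=O((1-y)^{-\nu})$ as $y\to1$. On the line $\operatorname{Re}z=1/2$ we have $1-|\rho|\asymp|z|^{-1/2}$. All three sums, taken with absolute values, are therefore bounded on that line.

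## 3 Sum Rules

### 3.1 The Kernel

Our functionals are built from one function. With $y=e^{-\tau}$ and $\sigma=\sinh(\tau/2)$, let
$$P(y)=2\sigma\;{}_3F_2\!\left(\tfrac12,\tfrac12,\nu+\tfrac32;\tfrac{\nu+3}2,\tfrac{\nu+3}2;-\sigma^2\right).$$
Dots denote $\partial_\tau$ and primes denote $\partial_y$. We prove two properties in Appendix A.

First, $P$ is convex in $\tau$. It behaves as $\tau$ near $\tau=0$, and as $L\tau-\text{const}+O(y\tau)$ at large $\tau$, for some $L\ge1$. Consequently
$$1\le\dot P\le L,\qquad P/\tau\ \text{ decreases with }y,\qquad-P'\ge\frac{P}{1-y}.\tag{3.1}$$

Second, $\chi(z)=P(1-1/z)$ extends from $z>1$ to an analytic function on $\mathbb C\setminus[0,1]$, with $\chi^\times=-\chi$. For real $z$ put $\tilde\chi(z)=|1-z|^\nu\chi(\frac1{1-z})$, so that $\tilde\chi(y)=(1-y)^\nu P(y)$. Then
$$\operatorname{Re}\chi(y)=\tilde\chi(1-y)-\tilde\chi(y).\tag{3.2}$$

### 3.2 Sum Rules from Crossing Relations

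Let $\Lambda$ be a differential operator that is odd under $z\to1-z$ and has real rational coefficients, with finite poles only at $0$ and $1$. Define
$$p_1(y)=(1-y)^{\nu-2}(\Lambda\chi)\big(\tfrac y{y-1}\big),\qquad p_2(y)=(\Lambda\tilde\chi)(y),\qquad p_T(y)=y^{\nu-2}(\Lambda\tilde\chi)\big(\tfrac1y\big),$$
and suppose all three are $O((1-y)^\nu)$ as $y\to1$. Set $p_S=p_2+p_1$, $p_A=p_2-p_1$, and
$$\omega_X(\Delta,l)=\frac4{\pi^2L}\sin^2\frac{\pi(\Delta-l-\nu)}2\int_0^1dy\;p_X\,y^{-\nu}g_{\Delta,l}.$$
Where the integral diverges at $y=0$, we expand the block in powers $\rho^E$ and continue the whole expression analytically in $E$. We will show that
$$\sum_{l\ \rm even}a\,\omega_S+\sum_{l\ \rm odd}a\,\omega_A+\sum b\,\omega_T=0,\tag{3.3}$$
where the first sum includes the identity.

Let $\iota_\nu f(z)=|1-z|^\nu f(\frac z{z-1})$. Then $\tilde\chi=-\iota_\nu\chi$ and $\iota_\nu\tilde\chi^\times=-\tilde\chi^\times$. The operator $\tilde\Lambda=-\iota_{\nu-2}\Lambda\,\iota_\nu$ also has rational coefficients. Thus $\kappa_1=\Lambda\chi=\kappa_1^\times$ and $\kappa_2=\tilde\Lambda\chi$ are analytic off $[0,1]$ and real on the rest of the axis. There they take the values
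$$\Big(\kappa_1\big(\tfrac y{y-1}\big),\ \kappa_2\big(\tfrac y{y-1}\big),\ \kappa_2\big(\tfrac1{1-y}\big)\Big)=(1-y)^{2-\nu}\,(p_1,\ p_2,\ p_T).$$
In particular both are $O(z^{-2})$ at infinity. Applying $\Lambda$ and $\tilde\Lambda$ to Eq. (3.2) gives, on $(0,1)$,
$$\operatorname{Re}\kappa_1=-p_2-p_2^\times,\qquad\operatorname{Re}\kappa_2=-p_1-p_T^\times.\tag{3.4}$$

Now consider the functionals
$$\Omega_1[F]=\tfrac12\operatorname{Re}\!\int_{1/2}^{1/2+i\infty}\!\!\kappa_1F+\int_{1/2}^1p_2F,\qquad
\Omega_2[F]=\operatorname{Re}\!\int_{1/2}^{1/2+i\infty}\!\!\kappa_2F+\int_{1/2}^1p_1F-\int_0^{1/2}p_T^\times F.$$
The bounds of Section 2.2 and dominated convergence allow us to apply them to Eq. (2.1) term by term, as required in [14].

Take $f=z^{-\nu}\rho^E$ with $E$ large, and let $C=\cos\pi(E-\nu)$. Then
$$f\big(\tfrac y{y-1}+i0\big)=e^{i\pi(E-\nu)}(1-y)^\nu f(y).$$
We fold the vertical contour onto the real axis, to the left for $f$ and to the right for $f^\times$. Using Eq. (3.4), we obtain
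$$\Omega_1[f-f^\times]=\int_0^1(p_2-Cp_1)f,\qquad\Omega_2[f]=\int_0^1(p_1-Cp_2)f,\qquad\Omega_2[f^\times]=-(1-C)\int_0^1p_Tf.$$
The left-hand sides are analytic for $\operatorname{Re}E>-1$, which supplies the continuation. The equation $\Omega_1[G-G^\times]+\Omega_2[\tilde G-H^\times]=0$ is then Eq. (3.3).

### 3.3 A One-Parameter Family

The simplest choice is $\Lambda=-\partial_z-\eta\big(\frac1z-\frac1{1-z}\big)$, for which
$$\frac{p_1}{(1-y)^\nu}=-P'-\frac{\eta(1+y)}{y(1-y)}P,\qquad\frac{p_2}{(1-y)^\nu}=-P'+\frac{\nu y-\eta(1-2y)}{y(1-y)}P,$$
$$\frac{p_T}{(1-y)^\nu}=-P'+\frac{\nu+\eta(2-y)}{y(1-y)}P,\qquad p_A=(\nu+3\eta)(1-y)^{\nu-1}P.$$

The terms proportional to $\tau/y$ produce double poles in $\Delta$, which cancel the double zero of the sine. This gives
$$\omega_S(\nu,0)=-2\eta,\qquad\omega_T(\nu,0)=\nu+2\eta.$$

The generalized free solution is $G=z^{-\nu}+(1-z)^{-\nu}$, $H=1+(1-z)^{-\nu}$. Its two scalars of dimension $\nu$ have $a=1$ and $b=2$, and all its other nontrivial operators lie at zeros of $\omega$. This fixes the contribution of the identity, so in any theory
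$$\sum_{\mathcal O\ne1}a\,\omega_{S,A}+\sum b\,\omega_T=2(\nu+\eta).\tag{3.5}$$

## 4 Bounds

### 4.1 Dimension of $\Phi^\dagger\Phi$

Assume the hypotheses of Eq. (1.1) and take $\eta=\eta(x)\ge0$. Then $p_A$ and $p_T$ are positive. Odd-spin operators have $\Delta\ge3\ge\nu-1$, and operators in $\phi\times\phi$ have $\Delta\ge\nu$. Their integrals converge except at these thresholds, where we use continuity. So all their contributions are nonnegative.

Nontrivial even-spin operators have $\Delta\ge\nu+x$, by fact 1. If $x=0$ then $p_S>0$, and these also contribute nonnegatively. If $x>0$, we use the fact that blocks are positive power series in $y$. It then suffices to show, for every $\xi\ge x$, that
$$\int_0^1p_S\,y^\xi\,dy=\int_0^1P\,(1-y)^{\nu-1}y^{\xi-1}\big[2(\xi-\eta)(1-y)-(\nu+\eta)y\big]dy\ \ge0,\tag{4.1}$$
where we have integrated by parts.

Since $\eta(x)<x$, the bracket changes sign once, from positive to negative. Since $P/\tau$ is decreasing, it is enough to prove Eq. (4.1) with $P$ replaced by $\tau$. The integral then equals
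$$B(\xi,\nu+1)\Big[2(\xi-\eta)\big(\Sigma+\tfrac1\xi\big)-\tfrac{\nu+\eta}\nu\,\xi\Sigma\Big],\qquad\Sigma=\psi(\xi+\nu+1)-\psi(\xi+1),$$
where $B$ and $\psi$ are the beta and digamma functions. Concavity of $\psi$ gives $\Sigma\le\nu/(\xi+1)$. A sufficient condition is therefore
$$2(\xi-\eta)\big(1+(\nu+1)\xi\big)\ge(\nu+\eta)\xi^2.$$
This is equivalent to $\eta\le\eta(\xi)$, which holds because $\eta(\xi)$ is increasing.

Every term in Eq. (3.5) is now nonnegative. Keeping only $\Phi^2$ gives
$$(\nu+2\eta)\lambda^2\le2(\nu+\eta),$$
which is Eq. (1.1). If $d<2$ and $\Delta_0>2d$, we may take $x>0$ and conclude that $\lambda^2<2$.

Keeping more terms gives more information. At $d=2$ and $\eta=0$, the $R$-current contributes $y^3/(9c)+\dots$ to $y^\nu G$ [3], and so contributes $4/(9c)$ to Eq. (3.5). If there is no scalar with $\Delta<4$, the central charge therefore obeys
$$c\ge\frac1{9(2-\lambda^2)}\ge\frac1{18}.\tag{4.2}$$

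### 4.2 Scalar OPE Coefficients

To remove $\lambda^2$ from Eq. (3.5), we take $\eta=-d$. Then $\omega_T(\nu,0)=0$, the right-hand side is $2d$, and $p_1$, $p_2$ and $p_T$ are positive. However, $p_A$ is negative, so individual odd-spin primaries contribute with the wrong sign.

Supersymmetry repairs this. A complete multiplet contributes
$$\frac4{\pi^2L}\sin^2\frac{\pi(\Delta-l-\nu)}2\int_0^1dy\;y^{-\nu}\big[p_2\,\mathcal G^++(-1)^lp_1\,\mathcal G^-\big].$$
For even $l$ and $\Delta>\nu$, the integral converges and its integrand is positive. In Appendix B we show that for $d\le6/5$ the integral is also positive in the two remaining cases: odd spins, and scalars with $2\le\Delta<\nu$.

Dropping everything except scalar multiplets gives Eq. (1.2), with
$$u(\Delta)=\frac{2}{\pi^2dL}\sin^2\frac{\pi(\Delta-\nu)}2\int_0^1dy\;y^{-\nu}\big[p_2\,\mathcal G^+_{\Delta,0}+p_1\,\mathcal G^-_{\Delta,0}\big]_{\eta=-d}.\tag{4.3}$$
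The normalization $u(2d)=1$ follows from $\omega_S(\nu,0)=2d$. The function $u$ vanishes only at $\Delta=2d+2,2d+4,\dots$, and at every other dimension we obtain $|\lambda_{\mathcal O}|^2\le1/u(\Delta)$.

### 4.3 Nearly Free Chiral Operators

For an unconditional dimension bound we use a second-order operator. With $w=z(z-1)$, let
$$\hat\Lambda=-(2z-1)\,\partial_z\,w\,\partial_z+2\nu w\,\partial_z+\nu(2z-1)-d^2\partial_z .$$
We show in Appendix A.3 that its kernels have the following properties.

- Each of $\hat p_S$, $\hat p_A$ and $\hat p_T$ is at least $(1-y)^\nu$.
- As $y\to0$, $\hat p_S=2d^2L/y+O(\tau)$ and $\hat p_A=O(\tau)$.
- As $y\to0$, $\hat p_T\sim(2\nu+2)L/y^3$, with no logarithm multiplying any negative power of $y$.

Thus $\hat\omega$ vanishes on every nontrivial generalized free operator, and hence on the identity. In particular, it vanishes on all protected operators in $\phi\times\phi$. The scalar contributions have simple zeros,
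$$\hat\omega_S\simeq2d^2(\Delta-\nu),\qquad\hat\omega_T\simeq(2\nu+2)(\Delta-\nu-2).\tag{4.4}$$
The corrections are quadratic in the distance from the zero, uniformly for $\nu$ near $2$, as the contour representation shows.

Let $\epsilon$ be small. We may assume $\Delta_0\ge2d$, since otherwise there is nothing to prove. The only negative terms in Eq. (3.3) then come from long scalars in $\phi\times\phi$ with $\Delta<\nu+2$. By fact 2 these have $\Delta\ge\nu+2-4\epsilon$. If $\mathcal B$ is the sum of their coefficients $b$, then
$$\text{(sum of all positive terms)}\le(24+O(\epsilon))\,\epsilon\,\mathcal B.\tag{4.5}$$

In Appendix C we deduce from this that, along any sequence of theories with $\epsilon\to0$,
$$\mathcal B\le\big(\tfrac12+o(1)\big)\epsilon,\qquad\sum_{l=0,\ 2\le\Delta<2+\delta}a\ \longrightarrow\ 1\quad\text{for each }0<\delta<1.\tag{4.6}$$

Keep only these scalars on the left of Eq. (4.5). Using Eq. (4.4), we find
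$$\big(2-O(\delta)-o(1)\big)(\Delta_0-2d)\le(12+o(1))\,\epsilon^2 .$$
Since $\delta$ and the sequence are arbitrary, Eq. (1.3) follows.

## 5 Comparison to Known Results

As a check, take $\Phi$ to be the square of a free chiral field, so that $d=2$ and
$$G=z^{-4}+(1-z)^{-4}+4z^{-2}(1-z)^{-2}.$$
At $\eta=0$, only three terms of Eq. (3.5) survive. The operator $\Phi^2$, with $\lambda^2=6$, gives $24$. The vectors of dimension $3$ give $16$. The scalar of dimension $2$, with $a=4$ and $\omega_S=-8$, gives $-32$. The total is $8=2\nu$, as required. For $\hat\Lambda$, the vectors and the scalar give $48$ and $-48$.

This theory has $c=1/24$, so the gap assumption in Eq. (4.2) cannot be removed.

The numerical studies [5–7] bound $\Delta_0$ and $\lambda^2$ separately, apart from the special case $\lambda=0$. Eq. (1.1) excludes the whole quadrant $\Delta_0>2d$, $\lambda^2\ge2$, whose corner is an actual solution of crossing. For $\lambda^2$ slightly below $2$ it reads
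$$\Delta_0\le2d+d(2-\lambda^2)+O\big((2-\lambda^2)^2\big).$$
Near $d=1$ this is stronger than the fit of [5] when $2-\lambda^2\lesssim2.7\,\epsilon^2$. For smaller $\lambda^2$ the numerical bound is stronger.

At $\Delta=2d$, Eq. (1.2) replaces the numerical OPE bounds of [3] with their exact optimum. We do not claim optimality at other dimensions.

## 6 Conclusions

For $d<2$, an inequality $\Delta_0>2d$ is possible only if the chiral ring coefficient $\lambda^2$ is smaller than its free value. This gives a test, involving only protected operators, for the hidden sectors of [1].

Two limitations remain. The restriction $d\le6/5$ in Eq. (1.2) comes from the estimates of Appendix B and can probably be relaxed. The error term in Eq. (1.3) is not effective, and our argument discards positive terms of order $\epsilon^2$. Bounding those terms from below would reduce the constant $6$.

## Appendix A: Properties of the Kernel

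### A.1 Convexity

Let $t=\tanh(\tau/2)=\frac{1-y}{1+y}$, $\vartheta=\sigma\partial_\sigma=2t\partial_\tau$, and $R=P-\vartheta P$. The coefficients of $P=\sum_{m\ \rm odd}P_m\sigma^m$ satisfy
$$(m+1)(m+\nu+2)^2P_{m+2}=-m^2(m+2\nu+2)P_m.$$
Since $4\partial_\tau^2=(1+\sigma^2)\partial_\sigma^2+\sigma\partial_\sigma$, comparing coefficients gives
$$4(\vartheta+\nu+2)^2\ddot P=\nu^2\vartheta^2P,\qquad(\vartheta+2\nu+2)\ddot P=\frac{\nu^2R}{4\sigma^2}.\tag{A.1}$$

Now $\vartheta^2P=2\sigma\,{}_3F_2(\frac32,\frac32,\nu+\frac32;\frac{\nu+3}2,\frac{\nu+3}2;-\sigma^2)$. Applying Euler's integral twice expresses this ${}_3F_2$ as a positive average of $(1+\sigma^2v_1v_2)^{-\nu-3/2}$, so it is positive. The inverse of $\vartheta+\nu+2$ is $f\mapsto\int_0^1v^{\nu+1}f(v\sigma)\,dv$, which preserves positivity.

Hence $(\vartheta+\nu+2)\ddot P>0$ and $\ddot P>0$. The second relation in Eq. (A.1) then gives
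$$\frac{\nu R}{(1-y)^2}>\frac{\ddot P}y>0.\tag{A.2}$$

We will also need
$$R\le t^2\big(P-\tfrac43t\dot P\big).\tag{A.3}$$
The right side minus the left vanishes at $\tau=0$, and its $\tau$-derivative is $t(1-t^2)R+2t(1-\frac23t^2)\ddot P>0$.

### A.2 The Three-Term Relation

In the variable $z$ we have $w=z(z-1)=1/(4\sigma^2)$. The second relation in Eq. (A.1) becomes $\mathcal L\chi=0$, where
$$\mathcal L=w^2\partial^3-(\nu-2)w(2z-1)\partial^2+\big[(\nu^2-4\nu+2)w-\nu\big]\partial+\tfrac{\nu^2}2(2z-1).$$
The exponents at $0$ and at $1$ are $(0,0,\nu+1)$. At infinity the solutions behave as $z^{-1}$, $z^\nu$ and $z^\nu\log z$.

The function $\chi$ is the solution $z^{-1}+\dots$, so it is analytic off $[0,1]$ and odd under $z\to1-z$. The Frobenius expansion at $y=0$ gives the large-$\tau$ behavior stated in Section 3.1. More precisely, the logarithmic part of $P$ is
$$L\tau\,(1+\alpha_1y+\alpha_2y^2+\dots),\qquad\alpha_1=\frac\nu2,\qquad\alpha_2=\nu+\frac{3\nu(\nu-2)^2}{16(\nu-1)}.\tag{A.4}$$

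The Fuchsian equations with these singular points and exponents form the line $\mathcal L+q$, with $q$ constant. The group $S_3$ generated by $z\to1-z$ and $\iota_\nu$ acts affinely on this line, and so has a fixed point. The reflection sends $q\to-q$, so the fixed point is $q=0$. Therefore $\tilde\chi$ and $\tilde\chi^\times$ are also annihilated by $\mathcal L$.

Consider the solution $D=\operatorname{Re}\chi+\tilde\chi-\tilde\chi^\times$ on $(0,1)$. If $P=-L\log y+L_0+o(1)$, then $\chi(z)=L\log(-z)-L_0+o(1)$ near $z=0$. Hence $D\to0$ as $y\to0$, and $D$ must be a multiple of the solution with exponent $\nu+1$, namely $\tilde\chi^\times$. That solution is positive, whereas $D(1/2)=0$ by antisymmetry. So $D=0$, which is Eq. (3.2).

### A.3 The Second-Order Functional

Substituting $\hat\Lambda$ into the definitions of Section 3.2 gives
$$\frac{\hat p_1}{(1-y)^\nu}=\frac{1+y}{1-y}\Big[\frac{\nu R}{(1-y)^2}-\frac{\ddot P}y\Big]+d^2\frac{\dot P}y,$$
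$$\frac{\hat p_2}{(1-y)^\nu}=-\frac{(1-2y)(1-y)}y\ddot P+\big[(2\nu+2)y-1\big]\dot P+\frac{\nu^2yP}{1-y}+d^2\Big[\frac{\dot P}y+\frac{\nu P}{1-y}\Big],$$
$$\frac{\hat p_T}{(1-y)^\nu}=\frac{(2-y)(1-y)\ddot P+(2\nu+2-y)\dot P}{y^3}+\frac{\nu^2P}{y^2(1-y)}+d^2\Big[\frac{\dot P}y+\frac{\nu P}{y(1-y)}\Big].$$

All three are finite at $y=1$. The third is manifestly at least $1$, and the first is positive by Eq. (A.2).

In $\hat p_A=\hat p_2-\hat p_1$, the coefficient of $\ddot P$ is nonnegative. After applying Eq. (A.3), so is the coefficient of $P$, which is $\frac\nu{1-y}\big(\nu y+d^2-\frac1{1+y}\big)$. What remains is
$$\frac{\hat p_A}{(1-y)^\nu}\ge\Big[(2\nu+2)y-1+\frac{4\nu}{3(1+y)^2}\Big]\dot P\ge\frac53\qquad(\nu\ge2).$$
Finally, $\hat p_S=\hat p_A+2\hat p_1\ge\hat p_A$.

The small-$y$ behavior follows from Eq. (A.4). In $\hat p_T/(1-y)^\nu$ there is no $\tau/y^3$ term. The coefficient of $L\tau/y^2$ is $\nu^2-2\nu\alpha_1=0$. The coefficient of $L\tau/y$ is
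$$-4(\nu-1)\alpha_2-2\alpha_1+\nu^2(1+\alpha_1)+d^2\nu=0.$$

## Appendix B: Positivity of Superconformal Blocks

### B.1 Block Inequalities

Let $s=\sqrt{1-y}$. We have $K_h^+=y^h{}_2F_1(h,h+1;2h+1;y)$ and $K_h^-=y^h{}_2F_1(h,h;2h+1;y)$. These obey
$$y\,(K_h^-)'=hK_h^+,\qquad ys^2(K_h^+)'=hK_h^-.$$
On the diagonal, define
$$U=\frac{s^2\mathcal G^+}y=\bar hK_h^+K_{\bar h}^--hK_h^-K_{\bar h}^+,\qquad V=\frac{\mathcal G^-}y=\bar hK_h^-K_{\bar h}^+-hK_h^+K_{\bar h}^-.$$
Then
$$yU'=(\bar h^2-h^2)K_h^+K_{\bar h}^+,\qquad ys^2V'=(\bar h^2-h^2)K_h^-K_{\bar h}^-.$$
Thus $\mathcal G^\pm>0$. For $l=0$, integrating gives $\mathcal G^+\ge y^\Delta/(1-y)$ and $\mathcal G^-\ge y^\Delta$.

We claim that in general
$$\mathcal G^-\le s\,\mathcal G^+.\tag{B.1}$$

Let $r=K_h^+/K_h^-\ge1$, and let $\bar r$ be the same ratio for $\bar h$. Then $yr'=h(s^{-2}-r^2)$. The function
$$e=\tfrac12yr-h(1-s^2r^2)$$
is positive near $y=0$. At a first zero we would have $(sr)'=0$ and $r'>0$, so that $e'=(r+yr')/2>0$. This is impossible, so $e>0$ throughout.

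Next, $U-sV$ is positive near $y=0$. Indeed, $\mathcal G^-/\mathcal G^+=1-2\beta y+\dots$ with $\beta\ge\frac{\bar h}{4\bar h+2}\frac{l+2}{l+1}>\frac14$. At a first zero we would have $\bar r/r=(\bar h+sh)/(h+s\bar h)$, and hence
$$sy\,(U-sV)'=\frac{(\bar h^2-h^2)K_h^-K_{\bar h}^-}{h+s\bar h}\,\big[s\bar h(r^2-1)+e\big]>0.$$
This is again impossible, which proves Eq. (B.1).

### B.2 Odd Spins

For odd $l$, the combination $g_e=(\mathcal G^+-\mathcal G^-)/2$ is a positive sum of blocks of dimension $\Delta+1\ge4$. Fact 3 gives $g_e'/g_e\ge4/(ys)$. Eq. (B.1) gives $\mathcal G^+-(1+y)\mathcal G^-\ge2(y-s)g_e$.

With $\eta=-d$ and $A=(1-y)^\nu y^{-\nu}g_e$, we therefore have
$$\int_0^1y^{-\nu}\big(p_2\mathcal G^+-p_1\mathcal G^-\big)\ge2\int_0^1A\Big[-P'+\frac{d(y-s)}{ys^2}P\Big].$$
Split $-P'=-sP'-(1-s)P'$. Integrate the first part by parts, and use Eq. (3.1) on the second. The result is at least $2\int_0^1APQ/(ys^2)$, where
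$$Q=1+d-\big(3d+\tfrac32\big)s+(3-d)s^2+\tfrac32s^3 .$$
Since $s^3\ge\frac{27}{16}s-\frac{27}{32}$,
$$Q\ge\big(d-\tfrac{17}{64}\big)-\big(3d-\tfrac{33}{32}\big)s+(3-d)s^2 .$$
This quadratic has negative discriminant at $d=1$ and at $d=6/5$. It is linear in $d$, so it is positive on the whole range.

### B.3 Light Scalars

Let $x=\Delta-\nu\in[-\frac25,0)$. Replacing $\mathcal G^\pm$ by their lower bounds from Section B.1 subtracts a convergent nonnegative integral. After integrating by parts, the analytically continued integral in Eq. (4.3) is at least
$$(\Delta-d)(J_\nu+J_{\nu-1})-\epsilon\int_0^1P\,y^x(1-y)^{\nu-2}dy,\qquad J_m=\int_0^1P\,y^{x-1}(1-y)^mdy,$$
where $J_m$ is also defined by continuation.

By convexity, $0\le L\tau-P\le M_0$, where $M_0$ is the limit of $L\tau-P$ at $y=0$. The continued integral of $(L\tau-P)\,y^{x-1}(1-y)^m$ is thus at most $M_0/x\le0$. Using $(1-y)^m\ge1-my$, we get
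$$J_m\ge L\Big[\frac1{x^2}-\frac m{(1+x)^2}\Big].$$
The remaining integral is at most $L/(1+x)^2$. For $d\le6/5$ the total is therefore at least
$$L\Big[\frac45\Big(\frac{25}2-\frac{19}5\cdot\frac{25}9\Big)-\frac15\cdot\frac{25}9\Big]=L>0.$$

## Appendix C: The Free Limit

Here we prove Eq. (4.6) for a sequence of theories with $\epsilon\to0$ and $\Delta_0\ge2d$, passing to subsequences freely. The idea is to apply the free wave operator to one field, in the spirit of [15]. We write $\mathsf c$ for either $a$ or $b$. Sums over $\mathsf c$ run over both OPEs and omit the identity.

### C.1 Uniform Estimates

Expand $G=z^{-\nu}\big(1+\sum_{E\ge2}G_E\rho^E\big)$. The equation $G'(1/2)=0$ reads
$$\sum_EG_E\,\rho(\tfrac12)^E(\sqrt2E-\nu)=\nu.$$
All terms are positive, so $G(1/2)$ is uniformly bounded. Crossing then gives $\sum\mathsf c\,(4r)^\Delta\le C_r$ for each $r<1$.

Eq. (4.5) and the lower bounds on the kernels give
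$$\sum\mathsf c\,\sin^2\!\big(\pi(h-\epsilon)\big)(4r)^\Delta\le C_r\,\epsilon\,\mathcal B.\tag{C.1}$$
The operators counted by $\mathcal B$ can be included here because their sines are $O(\epsilon)$.

Off the diagonal, let $W=\frac{z-\bar z}{z\bar z}\sum a\,g$, including the identity, and define $\tilde W$ and $W_H$ similarly. Crossing reads
$$W(z,\bar z)=-\Big[\frac{z\bar z}{(1-z)(1-\bar z)}\Big]^\epsilon W(1-z,1-\bar z),$$
and the same relation connects $\tilde W$ to $W_H$. Define
$$N(z)=\lim_{\bar z\to z}\frac{\partial_z\partial_{\bar z}W}{z-\bar z}=\sum a\,h\,n(z),\qquad n=\frac{k_h'k_{\bar h}''-k_h''k_{\bar h}'}h,$$
and likewise $\tilde N$ and $N_H$. The identity drops out, and $n$ is regular at $h=0$. Locally uniformly,
$$N-N^\times=O(\epsilon),\qquad\tilde N-N_H^\times=O(\epsilon).\tag{C.2}$$
After division by $\epsilon$, the right-hand sides have limits that depend only on the limits of $W$ and $W_H$.

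We need two bounds on $n$. In $k_h=(4\rho)^h{}_2F_1(\frac12,h;h+\frac12;\rho^2)$, the nonconstant coefficients of the series are at most $\min(1,2h)$. Hence $|n|\le C(1+\Delta)^2|4\rho|^\Delta$ on compact sets with $0<|\rho|<1$.

For the lower bound, successive Taylor coefficients of $y^{1-h}k_h'$ have ratio
$$1+\frac{h(h-1)}{(m+1)(2h+m)}.$$
This is at least as large at $\bar h$ as at $h$, because $\bar h\ge\max(h,1)$. So $k_{\bar h}'/(y^{l+1}k_h')$ is nondecreasing, and
$$n(y)\ge\frac{k_h'k_{\bar h}'}{hy}\ge c(y)\,(4\rho)^\Delta,\qquad c(y)>0.$$

Put $m(r)=\sum\mathsf c\,h\,(4r)^\Delta$ and $M=\epsilon+m(1/5)$, so that $\mathcal B=O(M)$. Since $\rho(1/2)<1/5$, the functions $N$, $\tilde N$ and $N_H$ are $O(M)$ at each point of $(0,1/2]$. Eq. (C.2) extends this to $(0,1)$. The lower bound on $n$ then gives $m(r)\le C_rM$ for all $r<1$.

The measures on $(h,l)$ with weights $\mathsf c\,h/M$ therefore converge along a subsequence, as do the associated functions. By Eq. (C.1), the limit measures are supported on integer $h$.

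### C.2 Rigidity

Suppose that $N$, $\tilde N$ and $N_H$ come from signed measures on integer $h$, with the above convergence. Suppose also that they satisfy Eq. (C.2) with zero right-hand sides, and that $N_H$ has no term with $h=0$. We claim that they all vanish.

Since $n\sim z^{\Delta-4}$ is now single-valued at the origin, crossing extends $N$ to a meromorphic function on $\mathbb C$, with at most double poles at $0$ and $1$. The identity $k_h(\frac z{z-1})=(-1)^hk_h(z)$ gives
$$N\big(\tfrac z{z-1}\big)=(1-z)^6\tilde N(z)=(1-z)^6N_H(1-z).$$
As $N_H$ is regular at $0$, we have $N=O(z^{-6})$ at infinity. A nonzero rational function with these poles cannot decay faster than $z^{-4}$, so the claim follows. We now apply it twice.

First suppose that $M/\epsilon\to\infty$. The sources in Eq. (C.2), divided by $M$, tend to zero. In $\phi\times\phi$, the protected operators have $h=\epsilon$ and carry weight $O(\epsilon/M)$, while all others have $h\ge1-\epsilon$. Rigidity forces the positive limit measures to vanish, which contradicts $m(1/5)/M\to1$. Hence $M=O(\epsilon)$.

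It follows that the coefficients $\mathsf c$ themselves concentrate at $h=0$. In the limit,
$$G=z^{-2}+\sum_la_l\,k'_{l+1},\qquad H=\sum_lb_l\,k'_{l+1},\qquad G\big(\tfrac z{z-1}\big)=(1-z)^2H(1-z).$$
The same argument shows that $G-z^{-2}-(1-z)^{-2}$ is entire and vanishes at infinity. So all $a_l$ and $b_l$ take their free values. In particular $a_0=1$, which is the second part of Eq. (4.6).

Finally, subtract the generalized free solution with the same $\epsilon$, and divide by $\epsilon$. The two solutions have the same limit, so the sources cancel, as do the $h=0$ terms of $N_H$. Rigidity shows that the limiting difference vanishes.

Only scalars with $h=1$ contribute to $N_H(0)$, so their limiting weight equals that of the generalized free solution. There the scalar of dimension $\nu+2$ has [12]
$$b=\frac{(d-1)d^2}{4d-2}=\frac\epsilon2+O(\epsilon^2).$$
This gives $\mathcal B\le(\frac12+o(1))\epsilon$ and completes the proof.
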